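# Optimal concentration bounds for the empirical angular measure on the whole sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular measure describes the directions in which a random vector with standardized margins takes extreme values. When the margins are unknown, it is estimated from the ranks of the largest observations. Clémençon, Jalalzai, Lhaut, Sabourin and Segers bounded the uniform error of this estimator at the rate $(\log k)/\sqrt k$, with $k$ the effective sample size, for sets that stay away from the boundary of the sphere. We remove both the logarithm and the restriction on the sets. The new bound has explicit constants and holds for every angular measure, whose regularity enters through a modulus of continuity. A minimax lower bound matches it, up to a universal constant, jointly in $k$, the dimension, the complexity of the class, the modulus and the confidence level. We also show that it is enough for the class itself to have finite Vapnik–Chervonenkis dimension. This costs a term of order $1/k$, which cannot be dropped in high dimension. The bounds are applied to minimum-volume sets, classification and regression in extreme regions.

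## 1. Learning extremal dependence from ranks

Assessing the risk of joint extremes of a $d$-dimensional random vector requires a description of dependence in a region with few data. The usual approach is to put all components on the unit-Pareto scale and to assume that the resulting vector is regularly varying [18]. The norm and the direction of a large observation are then nearly independent.

**The empirical angular measure.** The limiting distribution of the direction is described by the angular measure $\Phi$, a finite measure on the nonnegative part of the unit sphere. In practice the standardization is done with ranks, which gives the empirical angular measure $\widehat\Phi$ [9, 10]. It is based on a number of observations proportional to a tuning parameter $k$. Limit theorems and expansions in the bivariate case are given in [9, 10, 14]. For tail functionals indexed by rectangles, finite-sample results can be found in [11, 3].

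**Concentration inequalities.** The closest earlier work is that of Clémençon, Jalalzai, Lhaut, Sabourin and Segers [6]. Their Theorem 3.1 bounds

$$\|\widehat\Phi-\Phi\|_{\mathcal A}=\sup_{A\in\mathcal A}|\widehat\Phi(A)-\Phi(A)|$$

with high probability. It is the result presented in the survey [7] and used in [5], and we know of no later improvement. It requires three things:

- all coordinates exceed some $\tau>0$ on every $A\in\mathcal A$;
- an $\varepsilon$-neighbourhood of the boundary of $A$ has mass at most $c\varepsilon$;
- certain auxiliary subsets of $\mathbb R^d$ form a Vapnik–Chervonenkis (VC) class.

The bound contains a term of order $(k\tau)^{-1/2}\log(k\tau)$. The 2021 preprint of [6] also treats a truncated estimator, for which the logarithm is exchanged for a factor depending on the truncation level. Four questions are left open in [6]: whether the logarithm is needed, how to treat sets that touch the boundary, what the lower bounds are, and how to pass from sets to functions.

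We address all four. Theorem 3.1 states that, with probability at least $1-\delta$, the error exceeds a bias term by at most a universal multiple of

$$\sqrt{\frac{m\,(v+\log(1/\delta))}{k}}+\omega\left(\sqrt{\frac{\log(d/\delta)}{k}}\right).$$

Here $m$ is essentially the total mass of $\Phi$, the number $v$ is the VC dimension of the inner and outer hulls of the sets, and $\omega$ is an arbitrary concave modulus that replaces $c\varepsilon$. There is no $\tau$. Theorem 3.3 shows that no estimator does better in the worst case.

Theorem 3.2 assumes only that $\mathcal A$ itself has VC dimension $v$. It has an additional term of order $vd\log(d)/k$. Proposition 3.4 shows that the resulting requirement $k\gtrsim vd$ is necessary for $\widehat\Phi$, up to logarithms.

The method of framing a random set between two deterministic ones comes from [9, 10, 6]. We combine it with Wellner's ratio inequalities [22], applied on dyadic shells. That ranks distort the very largest observations but are accurate on average is also used in [17], to prove consistency. Theorem 3.2 rests on sample compression [15], a tool used in [16] to deal with perturbed inputs. Proposition 3.4 adapts the tracing attacks of the privacy literature [4, 8].

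**Applications to statistical learning.** The guarantees in [6] for minimum-volume sets [20] and for classification in extreme regions [12] improve accordingly, and observations near the boundary need no longer be discarded. We also obtain a bound for classes of Lipschitz losses, which covers regression on rank-transformed extreme covariates.

**Outline.** Section 2 fixes the notation. Section 3 contains the upper and lower bounds, and Section 4 the applications. Section 5 concludes. All proofs are in the appendices.

## 2. Upper tail dependence

### 2.1. Regular variation and angular measure

Let $d\ge2$ and let $\|\cdot\|$ be the $L_p$-norm on $\mathbb R^d$, for some $p\in[1,\infty]$. Put $E=[0,\infty)^d\setminus\{0\}$, $\mathbb S=\{x\in E:\|x\|=1\}$ and $\theta(x)=x/\|x\|$. For $A\subseteq\mathbb S$, let $\mathcal C_A=\{x\in E:\|x\|\ge1,\ \theta(x)\in A\}$.

Let $X$ be a random vector with continuous marginal distribution functions $F_j$. Put $U_j=1-F_j(X_j)$ and $V_j=1/U_j$. The angular measure at level $t>0$ is

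$$\Phi^{(t)}(A)=t\,\mathbb P[V\in t\,\mathcal C_A].$$

The vector $V$ is regularly varying with angular measure $\Phi$ if $\Phi^{(t)}\to\Phi$ weakly as $t\to\infty$. Every angular measure satisfies $1\le\Phi(\mathbb S)\le d$, and $\Phi(\mathbb S)=d$ when $p=1$. The exponent measure $\mu$ is determined by

$$\mu\{x:\|x\|\ge r,\ \theta(x)\in A\}=\Phi(A)/r,\qquad r>0. \tag{1}$$

As in [6], the upper bounds hold for any angular measure $\Phi$. Its relation to the law of $X$ enters only through a bias term.

### 2.2. Ranks and the empirical angular measure

Let $X_1,\dots,X_n$ be independent copies of $X$, with transforms $U_i$ and $V_i$, and let $1\le k\le n$. Define

$$N_j(u)=\#\{i:U_{ij}\le u\},\qquad \widehat V_{ij}=\frac{n+1}{N_j(U_{ij})},\qquad Z_i=\frac knV_i,\qquad \widehat Z_i=\frac kn\widehat V_i .$$

The empirical angular measure is

$$\widehat\Phi(A)=\frac1k\sum_{i=1}^n\mathbf 1\{\widehat Z_i\in\mathcal C_A\}.$$

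It takes finitely many values. Hence $\|\widehat\Phi-\Phi\|_{\mathcal A}$ equals the supremum over a fixed countable subclass of $\mathcal A$, and no measurability condition is needed.

We also use the unobservable measure $\mu_n=k^{-1}\sum_i\delta_{Z_i}$ and its mean $\bar\mu$, which satisfies

$$\bar\mu\{x:\|x\|\ge r,\ \theta(x)\in A\}=\Phi^{(rn/k)}(A)/r. \tag{2}$$

Finally, put

$$m=\sup_{t\ge n/(2k)}\Phi^{(t)}(\mathbb S).$$

We always have $1\le m\le d^{1+1/p}$. Under regular variation, $m\to\Phi(\mathbb S)$ as $n/k\to\infty$.

## 3. Concentration inequalities

### 3.1. Framing random sets shell by shell

A coordinate $Z_{ij}$ of size $r$ has rank about $k/r$, so the rank transformation changes it by a relative amount of order $\sqrt{r/k}$. Two things follow. Small coordinates are the most accurate ones, so the boundary of the sphere is harmless. Moreover, an angular tolerance of order $\sqrt r$ is integrable against the radial law $r^{-2}\,dr$. The tolerance used in [6] is linear in $r$, which produces the logarithm.

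Since the errors are relative, we measure them in Thompson's metric

$$\varrho(\theta,\theta')=\inf\{\varepsilon>0:\ e^{-\varepsilon}\theta_j\le\theta'_j\le e^{\varepsilon}\theta_j\text{ for all }j\}\in[0,\infty].$$

**Assumption 3.1 (Hulls and modulus).** The class $\mathcal A$ consists of Borel subsets of $\mathbb S$. For $A\in\mathcal A$ and $\varepsilon>0$, Borel sets $A_-(\varepsilon)$ and $A_+(\varepsilon)$ are given, equal to $\varnothing$ and $\mathbb S$ respectively when $\varepsilon\ge1$. Whenever $\varrho(\theta,\theta')\le\varepsilon$,

$$\theta\in A_-(\varepsilon)\ \Longrightarrow\ \theta'\in A\ \Longrightarrow\ \theta\in A_+(\varepsilon). \tag{3}$$

The function $\omega:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, and

$$\Phi\big(A_+(\varepsilon)\setminus A_-(\varepsilon)\big)\le\omega(\varepsilon)\qquad\text{for all }A\in\mathcal A,\ \varepsilon>0.$$

This restricts neither $\mathcal A$ nor $\Phi$. For $\varepsilon<1$ one can always take $A_+(\varepsilon)=\{\varrho(\cdot,A)\le\varepsilon\}$ and $A_-(\varepsilon)=\{\varrho(\cdot,\mathbb S\setminus A)>\varepsilon\}$, with $\omega$ the least concave majorant of the resulting masses.

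Fix $\delta\in(0,1)$ and suppose from now on that $k\ge24\log(8d/\delta)$. Put

$$\Delta=\sqrt{\frac{6\log(8d/\delta)}{k}}\le\frac12,\qquad \varepsilon_\ell=2\Delta\sqrt{2^\ell(\ell+1)},\qquad r_-=e^{\Delta},\qquad r_+=\frac{n}{n+1}e^{-\Delta}.$$

Then $1/2<r_+<1<r_-<2$. Split $E$ into the shells $E_0=\{\|x\|<2\}$ and $E_\ell=\{2^\ell\le\|x\|<2^{\ell+1}\}$ for $\ell\ge1$. For $\sigma\in\{-,+\}$, the framing sets are

$$\Gamma_A^\sigma=\bigcup_{\ell\ge0}\{x\in E_\ell:\ \|x\|\ge r_\sigma,\ \theta(x)\in A_\sigma(\varepsilon_\ell)\}.$$

They satisfy $\Gamma_A^-\subseteq\mathcal C_A\subseteq\Gamma_A^+$. The bias term is

$$\beta=\sup_{A\in\mathcal A,\ \sigma\in\{-,+\}}\big|\bar\mu(\Gamma_A^\sigma)-\mu(\Gamma_A^\sigma)\big|.$$

### 3.2. Concentration bounds for the empirical angular measure

Throughout, $v$ is a positive integer.

**Theorem 3.1.** *Let Assumption 3.1 hold and let $24\log(8d/\delta)\le k\le n$. Suppose that, for each $\ell$ and $\sigma$, the class $\{A_\sigma(\varepsilon_\ell):A\in\mathcal A\}$ has VC dimension at most $v$. Then, with probability at least $1-\delta$,*

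$$\|\widehat\Phi-\Phi\|_{\mathcal A}\le\beta+\sqrt{\frac mk}\Big(230\sqrt v+3\sqrt{\log(4/\delta)}\Big)+9\,\omega(\Delta). \tag{4}$$

The second bound makes no assumption on the complexity of the hulls.

**Theorem 3.2.** *Let Assumption 3.1 hold and let $24\log(8d/\delta)\le k\le n$. Suppose that $\mathcal A$ has VC dimension at most $v$. Then, with probability at least $1-\delta$,*

$$\|\widehat\Phi-\Phi\|_{\mathcal A}\le12\beta+\sqrt{\frac mk}\Big(104\sqrt v+2\sqrt{\log(4/\delta)}\Big)+53\,\omega(\Delta)+\frac{160\,v(d+1)\log(d+1)}{k}. \tag{5}$$

The proofs are in Appendices B and C. When $\omega(\varepsilon)=c\varepsilon$, both bounds are of order $k^{-1/2}$ apart from the bias. When $\omega(\varepsilon)=c\varepsilon^\alpha$ with $0<\alpha<1$, they are of order $k^{-\alpha/2}$.

**Remark 3.1 (Comparison with [6]).** The hypotheses of [6, Theorem 3.1] imply those of Theorem 3.1.

The hulls in [6] satisfy (3) whenever $\|\theta-\theta'\|_\infty\le\varepsilon$, and they are trivial for $\varepsilon\ge1$. Since $\|\theta-\theta'\|_\infty\le\varrho(\theta,\theta')$ on $\mathbb S$, Assumption 3.1 holds with $\omega(\varepsilon)=c\varepsilon$ and the same $c$.

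It is also assumed there that, for each $h>0$, the sets $\{x:\|x\|\ge1,\ \theta(x)\in A_\sigma(h\|x\|)\}$ form a VC class. Take $h=2\Delta$ and restrict these sets to the sphere of radius $\varepsilon_\ell/h$. This shows that the VC dimension of that class bounds those in Theorem 3.1.

Finally, [6] requires $k\tau>57600$, whereas our condition on $k$ involves only $d$ and $\delta$.

**Remark 3.2 (The bias term).** Our framing sets differ from those of [6], so the two bias terms are not identical. Both are bounded by the total variation distance between $\bar\mu$ and $\mu$ on $\{\|x\|\ge1/2\}$. A bound on this distance is how the bias is controlled in [6, Remark 3.3], and it applies here as well.

There is also a purely angular bound. Apply (1) and (2) on each shell and use $r_\sigma^{-1}+2\sum_{\ell\ge1}2^{-\ell}\le4$ to get

$$\beta\le4\sup_{t\ge n/(2k)}\ \sup_{A,\sigma,\varepsilon}\big|\Phi^{(t)}(A_\sigma(\varepsilon))-\Phi(A_\sigma(\varepsilon))\big|. \tag{6}$$

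### 3.3. Optimality

The next theorem concerns all estimators, whether or not they are based on ranks. The normalization $\omega(1)\ge d$ allows the largest possible mass $\Phi(\mathbb S)=d$. For $p=1$ it is forced by Assumption 3.1.

**Theorem 3.3.** *There is a universal constant $c_0>0$ with the following property. Let $p\in[1,\infty]$, $d\ge2$, $v\ge1$, $\delta\in(0,1/8]$ and $k\ge24\log(8d/\delta)$. Let $\omega\ge0$ be concave and nondecreasing with $\omega(1)\ge d$. Then there are a finite class $\mathcal A$ with hulls and, for every sufficiently large $n$, a finite family $\mathcal P$ of laws with continuous margins, such that:*

*(i) The class $\mathcal A$ and all classes $\{A_\sigma(\varepsilon):A\in\mathcal A\}$ have VC dimension at most $v$.*

*(ii) Each $P\in\mathcal P$ has an angular measure $\Phi_P$, for which Assumption 3.1 holds with modulus $\omega$. Moreover, $m\le2d$ and $\beta\le32d^3k/n$.*

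*(iii) Every estimator $\widetilde\Phi$ based on $X_1,\dots,X_n$ satisfies*

$$\max_{P\in\mathcal P}P^{\otimes n}\Big[\|\widetilde\Phi-\Phi_P\|_{\mathcal A}\ge c_0\min\big\{1,\ \sqrt{dv/k}+\omega(\Delta)\big\}\Big]>\delta .$$

Under (i) and (ii) we have $\omega(\Delta)\ge d\Delta$. So the right side of (4) is at most $\beta$ plus a universal multiple of $\sqrt{dv/k}+\omega(\Delta)$. This is therefore the exact worst-case rate whenever it is at most one. With known margins, $\sqrt{d(v+\log(1/\delta))/k}$ is attainable by Lemma A.1. The term $\omega(\Delta)$, including its factor $\log d$, is the price of not knowing them.

The bound (5) has the same optimal order as soon as $k\ge vd\log^2(d+1)$. One may hope that its last term can be deleted altogether. It cannot.

**Proposition 3.4.** *Let $p=\infty$, $n\ge8k$, $1\le v\le k/\log^2k$ and $d=4\lceil256(k/v)\log k\rceil$. There are a law with continuous margins and angular measure $\Phi$, and a class $\mathcal A$ of VC dimension at most $v$, with the following properties. Assumption 3.1 holds with $\omega(\varepsilon)=16\varepsilon$, we have $m=2$ and $\beta\le8/k$, and*

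$$\mathbb P\big[\|\widehat\Phi-\Phi\|_{\mathcal A}\ge1\big]\to1\qquad\text{as }k\to\infty .$$

Here $k$ is of order $vd/\log k$. For fixed $\delta$, every term of (5) except the last tends to zero. The estimator fails because the $d$ ranks of one observation reveal a great deal about the others. Both results are proved in Appendix D.

### 3.4. Examples of collections that reach the boundary

**Example 3.1 (Half-spaces).** Let $\mathcal A$ consist of the sets $\{\theta\in\mathbb S:\langle a,\theta\rangle\le0\}$ with $a\in\mathbb R^d$. For $p=1$, these are the traces of all closed affine half-spaces. With $s_j=\operatorname{sign}(a_j)$, valid hulls for $\varepsilon<1$ are

$$A_\pm(\varepsilon)=\Big\{\theta:\sum_ja_je^{\mp\varepsilon s_j}\theta_j\le0\Big\}.$$

They belong to $\mathcal A$, so Theorem 3.1 applies with $v=d$.

Suppose that $\Phi(A)=\mathbb E[\|e^\xi\|\,\mathbf 1\{\theta(e^\xi)\in A\}]$, where $\xi$ has a density $f$ on $\mathbb R^d$ and $\mathbb Ee^{\xi_j}=1$. If $g(z)=f(z)\sum_je^{z_j}$ is continuously differentiable with integrable gradient, then we may take

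$$\omega(\varepsilon)=\varepsilon\max\Big\{d,\ 2\sum_j\|\partial_jg\|_{L^1}\Big\}. \tag{7}$$

The condition holds if $\xi$ is a nondegenerate Gaussian vector. It also holds if the $e^{\xi_j}$ are independent Fréchet, Weibull or gamma variables. These are the Hüsler–Reiss, logistic, negative logistic and Dirichlet models. The rate is thus $k^{-1/2}$ up to the boundary, apart from the bias, even when the angular density is unbounded there. This includes the Dirichlet model simulated in [6].

**Example 3.2 (Polytopes and trees).** As in [6, Example 3.2], hulls of a union or intersection are obtained as unions or intersections of hulls, and the moduli add up. For a complement, take complements and exchange the two hulls. The theorems therefore cover sets built from a bounded number of the half-spaces above.

## 4. Applications to statistical learning

### 4.1. Minimum-volume set estimation

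Let $\psi$ be the right side of (4) or (5), and let $\lambda$ be a reference measure on $\mathbb S$. Following [20, 6], let $\widehat A$ minimize $\lambda(A)$ over the sets $A\in\mathcal A$ with $\widehat\Phi(A)\ge\alpha-\psi$. When $\|\widehat\Phi-\Phi\|_{\mathcal A}\le\psi$, every set with $\Phi(A)\ge\alpha$ is feasible. Hence, with probability at least $1-\delta$,

$$\Phi(\widehat A)\ge\alpha-2\psi,\qquad\lambda(\widehat A)\le\inf\{\lambda(A):A\in\mathcal A,\ \Phi(A)\ge\alpha\}.$$

The candidate sets may now contain faces and vertices of the sphere, which is where the mass lies when only a few components are large together.

### 4.2. Classification and regression in extreme regions

Let $(X_i,Y_i)$ be independent copies of $(X,Y)$, with $Y$ in a measurable space $\mathcal Y$. For $A\subseteq\mathbb S\times\mathcal Y$, put

$$\widehat\Phi(A)=\frac1k\sum_{i=1}^n\mathbf 1\{\|\widehat Z_i\|\ge1,\ (\theta(\widehat Z_i),Y_i)\in A\}.$$

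Let $\Phi$ be a measure on $\mathbb S\times\mathcal Y$ whose first marginal is an angular measure. Define $\Phi^{(t)}$, $\mu$, $\bar\mu$, the framing sets and $\beta$ by carrying the label along. Condition (3) is required for pairs $(\theta,y)$ and $(\theta',y)$ with the same label.

**Proposition 4.1.** *Theorems 3.1 and 3.2 and inequality (6) hold for countable classes of measurable subsets of $\mathbb S\times\mathcal Y$.*

For an angular classifier $g:\mathbb S\to\{-1,1\}$, the limiting tail risk of [12, 6] is $\Phi(A_g)$, where $A_g=\{(\theta,y):g(\theta)\ne y\}$. The sets $A_g$ inherit their VC dimension and their modulus from the sets $\{g=1\}$. Over a countable class, a minimizer of $\widehat\Phi(A_g)$ thus has excess risk at most twice the right side of (5), with probability at least $1-\delta$. The guarantee in [6] has the additional term $\Phi\{\min_j\theta_j\le\tau\}$, which does not vanish as $\tau\to0$ if $\Phi$ charges the boundary.

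For real-valued losses, no regularity of $\Phi$ is needed. Write $\nu(f)=\int f\,d\nu$.

**Theorem 4.2.** *Let $\mathcal F$ be a countable class of measurable functions $\mathbb S\times\mathcal Y\to[0,1]$ whose subgraphs have VC dimension at most $v$. Suppose that $|f(\theta,y)-f(\theta',y)|\le L\varrho(\theta,\theta')$ for all $f\in\mathcal F$, where $L\ge1/2$. For $s\in\mathbb R$, put $f_s=\min\{1,\max\{0,f+s\}\}$, and let*

$$b=\sup_{t\ge n/(2k)}\ \sup_{f\in\mathcal F,\ s\in\mathbb R}|\Phi^{(t)}(f_s)-\Phi(f_s)|.$$

*If $24\log(8d/\delta)\le k\le n$, then, with probability at least $1-2\delta$,*

$$\sup_{f\in\mathcal F}|\widehat\Phi(f)-\Phi(f)|\le4b+\sqrt{\frac mk}\Big(230\sqrt v+3\sqrt{\log(4/\delta)}\Big)+18L\,\Phi(1)\,\Delta+\frac1k .$$

This applies, for instance, to the losses $(y-h(\theta))^2$ when $y\in[0,1]$ and $h$ ranges over a countable VC-subgraph class of uniformly Lipschitz functions with values in $[0,1]$.

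## 5. Conclusion

Neither the factor $\log k$ nor the distance to the boundary belongs in the stochastic error of the empirical angular measure. Not knowing the margins costs $\omega(\Delta)$, and no estimator avoids this cost in the worst case.

Two finer points remain open. Theorem 3.3 concerns angular measures with mass of order $d$, and we do not claim that the factor $\log d$ is sharp for every smaller mass. Theorem 3.2 and Proposition 3.4 locate the threshold $k\approx vd$ only up to logarithms.

## Appendix A. Known inequalities

**Lemma A.1** ([6], arXiv version: Proposition A.1 and the proof of Theorem A.1, rescaled by $n/k$). *Let $\mathcal G$ be a countable VC class of sets, all contained in a set of $\bar\mu$-measure at most $\kappa$. Put $D=\sup_{G\in\mathcal G}|\mu_n(G)-\bar\mu(G)|$.*

*(a) If $\mathcal G$ has VC dimension at most $v$, then $\mathbb ED\le60\sqrt{\kappa v/k}$.*

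*(b) For $x>0$, with probability at least $1-e^{-x}$, we have $D\le\mathbb ED+2\sqrt{\kappa x/k}+2x/(3k)$.*

**Lemma A.2** ([22]). *Let $h(\lambda)=\lambda\log\lambda-\lambda+1$. For $a\in(0,1]$ and $\lambda\ge1$,*

$$\mathbb P\Big[\sup_{a\le u\le1}\frac{N_j(u)}{nu}\ge\lambda\Big]\le e^{-nah(\lambda)},\qquad\mathbb P\Big[\sup_{a\le u\le1}\frac{nu}{N_j(u)}\ge\lambda\Big]\le e^{-nah(1/\lambda)}.$$

**Lemma A.3** (the $\varepsilon$-net theorem with $\varepsilon=1/2$; see [2, Appendix A2]). *Let $s\ge16$. Let $\mathcal R$ be a family of subsets of a finite set $F$ that has at most $\Pi$ traces on any $2s$ points. If $2\Pi\,2^{-s/4}<1$, then some $T\subseteq F$ with $|T|\le s$ meets every $R\in\mathcal R$ with $|R|>|F|/2$.*

## Appendix B. Proof of Theorem 3.1

By Section 2.2 we may take $\mathcal A$ countable. Concavity and $\omega(1)\ge\Phi(\mathbb S)\ge1$ give

$$\omega(\lambda x)\le\lambda\omega(x)\quad(\lambda\ge1),\qquad\omega(\Delta)\ge\Delta\,\Phi(\mathbb S)\ge\Delta. \tag{8}$$

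**Construction of the event $\mathcal E$.** Let $\mathcal E$ be the event that

$$\Big|\log\frac{N_j(u)}{nu}\Big|\le\frac{\varepsilon_\ell}2\qquad\text{for all }u\in\Big[\frac{k}{2^{\ell+1}n},1\Big], \tag{9}$$

for every $j$ and every $\ell$ with $\varepsilon_\ell\le1$. This includes $\ell=0$.

We have $h(e^x)=\int_0^xye^y\,dy$. Hence $h(e^{\pm x})\ge x^2/2-x^3/3\ge x^2/3$ for $0\le x\le1/2$. By Lemma A.2, (9) fails for a given pair $(j,\ell)$ with probability at most

$$2\exp\Big(-\frac{k\varepsilon_\ell^2}{12\cdot2^{\ell+1}}\Big)=2\Big(\frac{\delta}{8d}\Big)^{\ell+1}.$$

Summing over $j$ and $\ell$ gives $\mathbb P[\mathcal E^c]\le\delta/3$.

**Framing.** We claim that on $\mathcal E$, for all $i$ and all $A\in\mathcal A$,

$$Z_i\in\Gamma_A^-\ \Longrightarrow\ \widehat Z_i\in\mathcal C_A\ \Longrightarrow\ Z_i\in\Gamma_A^+. \tag{10}$$

*Step 1: Angles.* Let $Z_i\in E_\ell$. If $\varepsilon_\ell>1$, the hulls are trivial and so are the angular parts of (10). Otherwise, $Z_{ij}\le\|Z_i\|<2^{\ell+1}$ shows that (9) applies at $u=U_{ij}$ for every $j$. Therefore

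$$e^{-\varepsilon_\ell/2}Z_{ij}\le\frac n{n+1}\widehat Z_{ij}\le e^{\varepsilon_\ell/2}Z_{ij}. \tag{11}$$

The same inequalities then hold for the norms. Dividing gives $\varrho(\theta(Z_i),\theta(\widehat Z_i))\le\varepsilon_\ell$, and (3) yields the angular parts of (10).

*Step 2: Norms.* If $\|Z_i\|<r_+$, then $Z_i\in E_0$ and (11) gives $\|\widehat Z_i\|<1$. Suppose instead that $\|Z_i\|\ge r_-$. By monotonicity of $N_j$ and (9) with $\ell=0$,

$$\widehat Z_{ij}\ge\frac{k}{N_j(\max\{U_{ij},k/(2n)\})}\ge e^{-\Delta}\min\{Z_{ij},2\}.$$

Hence $\|\widehat Z_i\|\ge e^{-\Delta}\min\{\|Z_i\|,2\}\ge1$. This proves (10).

Put $D_\sigma=\sup_A|\mu_n(\Gamma_A^\sigma)-\bar\mu(\Gamma_A^\sigma)|$ and $G_A=\Gamma_A^+\setminus\Gamma_A^-$. On $\mathcal E$ we have $\mu_n(\Gamma_A^-)\le\widehat\Phi(A)\le\mu_n(\Gamma_A^+)$, while $\mu(\Gamma_A^-)\le\Phi(A)\le\mu(\Gamma_A^+)$. Thus

$$\|\widehat\Phi-\Phi\|_{\mathcal A}\le\beta+\max_\sigma D_\sigma+\sup_A\mu(G_A). \tag{12}$$

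**Framing gap.** Consider a point of $G_A\cap E_\ell$. Either its norm lies in $[r_+,r_-)$, or its norm is at least one and its angle lies in $A_+(\varepsilon_\ell)\setminus A_-(\varepsilon_\ell)$. By (1),

$$\mu(G_A)\le\Phi(\mathbb S)\Big(2\sinh\Delta+\frac{e^\Delta}n\Big)+\sum_{\ell\ge0}2^{-\ell-1}\omega(\varepsilon_\ell).$$

Since $\Delta\le1/2$ and $1/n\le1/k\le\Delta/33$, the bracket is at most $2.14\Delta$. By (8) and the Cauchy–Schwarz inequality, the series is at most

$$\omega(\Delta)\sum_{\ell\ge0}2^{-\ell/2}\sqrt{\ell+1}\le\omega(\Delta)\,(1-2^{-1/2})^{-3/2}\le6.31\,\omega(\Delta).$$

Using (8) again,

$$\sup_A\mu(G_A)\le8.5\,\omega(\Delta). \tag{13}$$

**Stochastic error.** For fixed $\ell$ and $\sigma$, the sets $\Gamma_A^\sigma\cap E_\ell$ form a class of VC dimension at most $v$. By (2), they lie in a set of $\bar\mu$-measure at most $2m$ if $\ell=0$, and at most $2^{-\ell}m$ if $\ell\ge1$. Summing Lemma A.1(a) over the shells gives

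$$\mathbb ED_\sigma\le60\sqrt{\frac{mv}k}\Big(\sqrt2+\sum_{\ell\ge1}2^{-\ell/2}\Big)\le230\sqrt{\frac{mv}k}.$$

The set $\Gamma_A^\sigma$ depends on $A$ in only finitely many shells, so $\{\Gamma_A^\sigma:A\in\mathcal A\}$ is a VC class. By Lemma A.1(b) with $\kappa=2m$, with probability at least $1-\delta/4$,

$$D_\sigma\le\sqrt{\frac mk}\Big(230\sqrt v+3\sqrt{\log(4/\delta)}\Big)+\frac{2\log(4/\delta)}{3k}.$$

The last term is at most $\Delta^2/9\le\omega(\Delta)/18$. Inserting this and (13) into (12) gives (4). The total failure probability is at most $\delta/3+\delta/2$. ∎

## Appendix C. Proof of Theorem 3.2

Again $\mathcal A$ is countable, and we fix an enumeration of it. Statements (10) and (13) did not use any complexity assumption. Let

$$F_A=\{i:\mathbf 1_{\mathcal C_A}(\widehat Z_i)\ne\mathbf 1_{\mathcal C_A}(Z_i)\}.$$

Then

$$|\widehat\Phi(A)-\Phi(A)|\le\frac{|F_A|}k+|\mu_n(\mathcal C_A)-\bar\mu(\mathcal C_A)|+|\bar\mu(\mathcal C_A)-\mu(\mathcal C_A)|. \tag{14}$$

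The last term is at most $\beta+8.5\,\omega(\Delta)$, by $\Gamma_A^-\subseteq\mathcal C_A\subseteq\Gamma_A^+$ and (13). By Lemma A.1, with probability at least $1-\delta/4$, the middle term is at most

$$\sqrt{m/k}\,\big(60\sqrt v+2\sqrt{\log(4/\delta)}\big)+2\log(4/\delta)/(3k) \tag{15}$$

for all $A$. It remains to bound $|F_A|$. By (10) and (13),

$$F_A\subseteq\{i:Z_i\in G_A\}\ \text{ on }\mathcal E,\qquad\bar\mu(G_A)\le g:=8.5\,\omega(\Delta)+2\beta. \tag{16}$$

We have no control on the complexity of the sets $G_A$. We show that it suffices to consider those that can be described by $s=40v$ observations and their ranks.

*Step 1: Conditioning.* Let $I=\{i:\|Z_i\|\ge1/2\}$ and $K=|I|$. Let $\kappa=\bar\mu\{\|x\|\ge1/2\}$, so that $1\le\kappa\le2m$. The variable $K$ is binomial with mean $k\kappa$. Hence $K\le3k\kappa/2$ except with probability $e^{-k/12}\le\delta/16$.

Let $\mathcal H$ be the $\sigma$-field generated by $I$ and $(Z_i)_{i\notin I}$. Given $\mathcal H$, the points $Z_i$ with $i\in I$ are independent, and each falls in a given $G_A$ with probability at most $g/\kappa$.

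*Step 2: A finite list of sets.* Suppose $K\ge s$. A *code* consists of a set $T\subseteq I$ and sets $R_1,\dots,R_d\subseteq\{1,\dots,K\}$, all of cardinality $s$. There are at most $(eK/s)^{s(d+1)}$ codes.

Given a code, assign the elements of $R_j$ to the indices $i\in T$ in increasing order of $U_{ij}$, and call the assigned element $\rho_{ij}$. For $i\in T$, put

$$\widetilde Z_{ij}=\frac kn\cdot\frac{n+1}{\rho_{ij}+\#\{l\notin I:U_{lj}\le U_{ij}\}}.$$

Let $A^*$ be the first set of $\mathcal A$ such that $\mathbf 1_{\mathcal C_{A^*}}(\widetilde Z_i)\ne\mathbf 1_{\mathcal C_{A^*}}(Z_i)$ for all $i\in T$. If there is none, let $A^*$ be the first set of $\mathcal A$.

For a fixed code, $A^*$ is determined by $\mathcal H$ and $(Z_i)_{i\in T}$. Conditionally on these, the count

$$M=\#\{i\in I\setminus T:Z_i\in G_{A^*}\}$$

is binomial with mean at most $Kg/\kappa$. The conditional expectation of $e^M$ is therefore at most $\exp((e-1)Kg/\kappa)$. By Markov's inequality and a union bound, with probability at least $1-\delta/4$, every code satisfies

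$$M\le(e-1)Kg/\kappa+s(d+1)\log(eK/s)+\log(4/\delta). \tag{17}$$

*Step 3: Every set is represented in the list.* Work on $\mathcal E$ and on the events of Steps 1 and 2. Fix $A$ with $|F_A|\ge s$, and note that $F_A\subseteq I$.

Consider the family $\{F_A\setminus F_{A'}:A'\in\mathcal A\}$. Its trace on $2s$ indices is determined by the trace of $A'$ on $4s$ angles. By Sauer's lemma, there are at most $(4es/v)^v\le435^v$ such traces. Since $2\cdot435^v\cdot2^{-10v}<1$, Lemma A.3 gives $T\subseteq F_A$ such that

$$T\subseteq F_{A'}\quad\Longrightarrow\quad|F_{A'}|\ge|F_A|/2.$$

Enlarging $T$ within $F_A$, we may assume $|T|=s$.

Let $R_j$ be the set of ranks of the values $U_{ij}$, $i\in T$, among $(U_{lj})_{l\in I}$. For this code, $\widetilde Z_i=\widehat Z_i$ for all $i\in T$. So $A$ qualifies in the definition of $A^*$, and hence $T\subseteq F_{A^*}$. By (16),

$$|F_A|\le2|F_{A^*}|\le2(s+M).$$

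*Step 4: Constants.* Apply $\log y\le y-1$ with $y=\sqrt{K/s}/(d+1)$ to get

$$s+s(d+1)\log(eK/s)\le2s(d+1)\log(d+1)+2\sqrt{Ks}.$$

With (17) and $K\le3k\kappa/2\le3mk$, this yields

$$\frac{|F_A|}k\le5.16\,g+44\sqrt{\frac{mv}k}+\frac{160\,v(d+1)\log(d+1)}k+\frac{2\log(4/\delta)}k .$$

This bound is trivially true if $|F_A|<s$. Insert it and (15) into (14), and use $\log(4/\delta)/k\le\omega(\Delta)/12$. The coefficient of $\beta$ is at most $11.32$ and that of $\omega(\Delta)$ is at most $52.6$. The total failure probability is at most $\delta/3+\delta/4+\delta/16+\delta/4<\delta$. ∎

## Appendix D. Proofs of the lower bounds

We use a standard variant of Fano's lemma, in the spirit of [1].

**Lemma D.1.** *Let $\delta\le1/8$ and $M\ge1$. Suppose that $P_0,\dots,P_M$ have angular measures at mutual $\|\cdot\|_{\mathcal A}$-distance at least $2\psi$, and that $n\chi^2(P_j,P_0)\le\frac12\log(M/\delta)$ for all $j$. Then every estimator has error at least $\psi$ with probability greater than $\delta$ under some $P_j^{\otimes n}$.*

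*Proof.* Suppose not. The events $\Omega_j=\{\|\widetilde\Phi-\Phi_{P_j}\|_{\mathcal A}<\psi\}$ are disjoint, and $P_j^{\otimes n}(\Omega_j)\ge1-\delta$ for all $j$. So $P_0^{\otimes n}(\Omega_j)\le\delta/M$ for some $j\ge1$. The data-processing inequality gives

$$n\chi^2(P_j,P_0)\ge\mathrm{KL}(P_j^{\otimes n},P_0^{\otimes n})\ge\tfrac78\log(M/\delta)-\log2>\tfrac12\log(M/\delta),$$

a contradiction. ∎

### Proof of Theorem 3.3

**The laws.** Put $J=\lfloor d/2\rfloor\ge d/3$ and $u=8k/n$. The parameters are a measure $\nu$ of mass $|\nu|\le1/2$ on an interval $[0,\log L]$, and a vector $a\in[1,2]^d$ whose even coordinates equal one.

Let $P_{\nu,a}$ be the law of $X=-T$, where $T$ follows the mixture below. In each component, the coordinates that are mentioned are called *active*. The others are independent and uniform on $(2,3)$.

- *Pair $j\le J$:* $(T_{2j-1},T_{2j})=(se^z,s)$, where $(s,z)$ has mass $\mathbf 1_{(0,u)}(s)\,ds\,\nu(dz)$. Let $h_l$ be the density that the pairs give to $T_l$ on $(0,Lu)$. Then $0\le h_l\le1/2$ and $h_l$ is constant on $(0,u)$. Its integral is $u|\nu|$ for $l\le2J$ and zero otherwise.
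- *Single $l\le d$:* $T_l$ has mass $(a_l-h_l(y))\,dy$ on $(0,Lu)$.
- *Remainder:* with the remaining probability, a uniformly chosen coordinate is uniform on $(1,2)$.

Take $n$ so large that $4dLu\le1$ and $n\ge8d^2k$. The remainder then has probability at least $1/2$, the components have disjoint supports, and the margins are continuous.

Active coordinates of pairs and singles have $V_l=1/(a_lT_l)$. The active coordinate of the remainder has $V_l\le1/u$. Inactive coordinates have $V_l\le2d$.

Let $V^\circ$ be $V$ with its inactive coordinates replaced by zero. Then $\|V^\circ\|\le\|V\|\le\|V^\circ\|+2d^2$. The event $\|V^\circ\|\ge2/u$ excludes the remainder, and it forces $s\le u$ in a pair and $T_l\le u$ in a single. The densities are constant on these ranges. So $t\,\mathbb P[V^\circ\in t\,\mathcal C_A]$ does not depend on $t\ge2/u$; call it $\Phi(A)$.

Since $V-V^\circ$ is bounded, $\Phi$ is the angular measure of $V$. It has atoms at the vertices, and a part on each face $\{2j-1,2j\}$. On that face, each $z$ contributes a mass between $\nu(dz)$ and $2\nu(dz)$ at the point with

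$$\lambda_j(\theta):=\log(\theta_{2j}/\theta_{2j-1})=z+\log a_{2j-1}.$$

The factor multiplying $\nu(dz)$ is $\|(e^{-z}/a_{2j-1},1)\|$, which does not depend on $\nu$.

**The sets and the bias.** For an interval $Q=[q_1,q_2]$ and $|\varepsilon|<1$, put

$$B_j(Q,\varepsilon)=\Big\{\theta:\ \min\{\theta_{2j-1},\theta_{2j}\}>e^{2-2\varepsilon}\max_{l\ne2j-1,2j}\theta_l,\quad q_1-2\varepsilon\le\lambda_j(\theta)\le q_2+2\varepsilon\Big\},$$

where an empty maximum is zero. Sets with different $j$ are disjoint. A move of $\varrho$-length $\varepsilon$ changes ratios of coordinates by a factor of at most $e^{2\varepsilon}$. So the sets $B_j(Q,\pm\varepsilon)$ are hulls of $B_j(Q,0)$. For unions we take unions of hulls.

Only finitely many intervals $Q$ will be used, and they do not depend on $n$. On $\{\|V^\circ\|\ge2/u\}$, active coordinates of $V$ are at least $1/(2Lu)$ and inactive ones lie in $[1,2d]$. Hence, for large $n$ and uniformly in $\varepsilon$, the following hold on this event:

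- for pair $j$, both $\theta(V)$ and $\theta(V^\circ)$ satisfy the first condition defining $B_j$, and they have the same $\lambda_j$;
- for another pair, or for a single, neither lies in $B_j(Q,\varepsilon)$.

Let $B$ be $\mathbb S$ or a union of such sets, and let $t\ge n/(2k)$. Since $t-2d^2\ge2/u$, we get

$$\Phi(B)\le\Phi^{(t)}(B)\le\frac t{t-2d^2}\,\Phi(B).$$

This gives $m\le2d$ and, by (6), $\beta\le32d^3k/n$.

**The term $\omega(\Delta)$.** Let $\eta=c_1\Delta$ for a small universal $c_1\in(0,1)$. Put $w=\frac12\min\{1,\omega(\eta/4)\}$, $\nu=w\delta_0$ and $L=1$. Let $\mathcal A$ consist of the sets $A_j=B_j([\eta/2,4],0)$ for $j\le J$. By disjointness, this class and its classes of hulls have VC dimension at most one.

Let $P_0$ have $a=(1,\dots,1)$. Let $P_j$ differ from it only by $a_{2j-1}=e^\eta$. The atom on face $j$ has $\lambda_j=\eta$ under $P_j$, and $\lambda_j=0$ under all the other laws. So $A_j$ has mass at least $w$ under $P_j$ and mass zero under the others. The angular measures are thus $w$-separated.

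Under every law, the difference between the hulls of $A_j$ has mass zero for $\varepsilon<\eta/4$. It has mass at most $2w\le\omega(\varepsilon)$ for $\eta/4\le\varepsilon<1$, and at most $d\le\omega(\varepsilon)$ for $\varepsilon\ge1$. So Assumption 3.1 holds.

Only one single and the weight of the remainder differ between $P_0$ and $P_j$. Therefore

$$n\chi^2(P_j,P_0)\le2n(u+u^2)(e^\eta-1)^2\le128k\eta^2=768\,c_1^2\log(8d/\delta).$$

Since $8d/\delta\le(J/\delta)^3$, Lemma D.1 applies with $M=J$ when $c_1$ is small enough. By concavity, the resulting lower bound $w/2$ is at least $(c_1/16)\min\{1,\omega(\Delta)\}$.

**The term $\sqrt{dv/k}$.** Take $a=(1,\dots,1)$, $L=e^{6v}$ and $\eta=\min\{1,c_2\sqrt{v/(dk)}\}$. For $\xi\in\{0,1\}^v$, let

$$\nu_\xi=\frac1{4v}\sum_{q=1}^v(1+\eta\xi_q)\,\delta_{6q},$$

and write $P_\xi$ for the corresponding law. Let $\mathcal A$ consist of all unions of the $v$ cells $\bigcup_jB_j([6q-2,6q+2],0)$.

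This class and its classes of hulls have at most $2^v$ members, hence VC dimension at most $v$. For $\varepsilon<1$, the two hulls of a set contain the same atoms. So Assumption 3.1 holds.

There are vectors $0=\xi^0,\xi^1,\dots,\xi^M$ at mutual Hamming distance at least $v/8$, with $\log(M/\delta)\ge(v/8)\log2$. For $v\ge8$ this is the Varshamov–Gilbert bound [21, Lemma 2.9]. For $v<8$, take $M=1$.

Changing $\xi_q$ changes the mass of cell $q$ by at least $J\eta/(4v)$. The supremum over unions of cells is at least half the sum of the absolute changes. So the angular measures are $(J\eta/64)$-separated.

We have $\nu_0\le\nu_\xi\le(1+\eta)\nu_0$, and the same inequalities hold for the densities $h_l$. The contributions to $\chi^2(P_\xi,P_0)$ are then bounded as follows:

- each pair contributes at most $u\eta^2$;
- each single contributes at most $2\eta^2\int h_l^2\le u\eta^2$;
- the weight of the remainder changes by at most $du\eta/4$, so it contributes at most $du\eta^2$.

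Thus $n\chi^2(P_\xi,P_0)\le24dk\eta^2\le24c_2^2v$. For a small universal $c_2$, Lemma D.1 gives the lower bound

$$J\eta/128\ge\min\{d,\ c_2\sqrt{dv/k}\}/384.$$

Choosing the construction with the larger lower bound proves the theorem. ∎

### Proof of Proposition 3.4

Put $s=k/v$, $H=d/4$, $w=4k/n$ and $\gamma=H/(8\sqrt s)$. Then $H\ge256\,s\log k$ and $\exp(-\gamma^2/(2H))\le k^{-2}$. We use the convention $\operatorname{sgn}(0)=1$.

**The law.** Split $(0,w]$ into $v$ blocks of equal length. Let $W$ be uniform on $(0,1)$, and let $\xi$ be independent of $W$ and uniform on $\{-1,1\}^H$. The $d$ coordinates are denoted $U_{h,\pm}$ and $U'_{h,\pm}$, for $h\le H$. If $W>w$, all of them equal $W$. If $W$ lies in the block $(a,b]$, put

$$U_{h,\xi_h}=\frac W2,\qquad U_{h,-\xi_h}=\frac{w+W}2,\qquad U'_{h,\xi_h}=\frac{a+W}2,\qquad U'_{h,-\xi_h}=\frac{b+W}2 .$$

All margins are uniform, and we take $X=-(U,U')$.

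For $t\ge n/(2k)=2/w$, the event $\|V\|\ge t$ is the event $W\le2/t$. So $m=2$. Given this event, $\xi$ is still uniform and the angle satisfies

$$\theta_{h,\xi_h}=1,\qquad\theta_{h,-\xi_h}\le1/2\qquad\text{for all }h. \tag{18}$$

As $t\to\infty$, the angle converges to a vector of zeros and ones determined by $\xi$. So $\Phi$ exists, and its atoms satisfy (18) with $\theta_{h,-\xi_h}=0$.

**The class.** Consider the vectors $\mathbf r=(r,r')\in\{1,\dots,8k\}^d$ whose entries have greatest common divisor one. Distinct such vectors have distinct angles $\theta(1/\mathbf r)$. Define

$$\xi_h(\mathbf r)=\operatorname{sgn}(r_{h,-}-r_{h,+}),\qquad D_h(\mathbf r)=|r'_{h,+}-r'_{h,-}|.$$

Let $S(\mathbf r)$ be the integer nearest to $1+2H^{-1}\sum_hD_h(\mathbf r)$, with ties rounded up. Put

$$\zeta_h(\mathbf r)=\operatorname{sgn}\big(\xi_h(\mathbf r)\,[S(\mathbf r)-2D_h(\mathbf r)]\big).$$

For $z\in\{-1,1\}^H$, let

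$$A^z=\{\theta(1/\mathbf r):\ \zeta(\mathbf r)=z,\ \langle\xi(\mathbf r),z\rangle\ge\gamma\}.$$

These sets are disjoint. So the class $\mathcal A$ of unions of at most $v$ of them has VC dimension at most $v$.

Take $A_-(\varepsilon)=\varnothing$. Let $A_+(\varepsilon)$ be the closed sup-norm $\varepsilon$-neighbourhood of $A$ in $\mathbb S$ if $\varepsilon<1/4$, and $\mathbb S$ otherwise.

If an angle satisfying (18) is at distance less than $1/4$ from $\theta(1/\mathbf r)$, then $\xi(\mathbf r)=\xi$. By Hoeffding's inequality, $\mathbb P[\langle\xi,z\rangle\ge\gamma]\le k^{-2}$ for each $z$. So for $\varepsilon<1/4$ and $t\ge n/(2k)$, both $\Phi^{(t)}$ and $\Phi$ give $A_+(\varepsilon)$ mass at most $2vk^{-2}\le2/k$.

All coordinates of points of $A$ are at least $1/(8k)$. Hence $\Phi(A_+(\varepsilon))=0$ for $\varepsilon<1/(8k)$. It follows that $\omega(\varepsilon)=16\varepsilon$ is a valid modulus and that $\Phi(A)=0$ for all $A\in\mathcal A$. By (6), $\beta\le8/k$.

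**The sample.** Each block contains on average $4s\ge4\log^2k$ of the $W_i$. With probability tending to one, each contains between $2s$ and $8s$. Condition on such values of the $W_i$. The observations with $W_i\le w$ then number between $2k$ and $8k$, and all their ranks $N_j(U_{ij})$ are at most $8k$.

Except with probability $2H4^{-k}$, both signs occur among these observations for every $h$. In that case, the rank vector $\mathbf r_i$ of each of them satisfies $\xi(\mathbf r_i)=\xi_i$.

Let $i$ be one of the $k$ observations with the smallest $W_i$. Its rank in coordinate $U_{h,\xi_{ih}}$ is at most $k$, so $\|\widehat Z_i\|\ge1$. Let $S$ be the number of observations in its block, and let $T_h$ be the sum of their $h$th signs. Counting ranks in the two primed coordinates gives

$$D_h(\mathbf r_i)=\#\{l\text{ in the block}:\xi_{lh}\ne\xi_{ih}\}=(S-\xi_{ih}T_h)/2 .$$

These variables are independent over $h$ and binomial with parameters $S-1$ and $1/2$. We need three facts.

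1. By Hoeffding's inequality, $S(\mathbf r_i)=S$ except with probability $2e^{-H/(64s)}\le2k^{-4}$. Together with $\xi(\mathbf r_i)=\xi_i$, this gives $\zeta(\mathbf r_i)=\operatorname{sgn}(T)$.
2. The values $\lfloor(S-1)/2\rfloor$ and $\lfloor(S-1)/2\rfloor+1$ each have probability at least $1/(2S)$. Both occur among the $D_h(\mathbf r_i)$ except with probability $2e^{-H/(16s)}\le2k^{-16}$. The entries of $\mathbf r_i$ then have greatest common divisor one.
3. The signs $\xi_{ih}\operatorname{sgn}(T_h)$ are independent over $h$. By exchangeability and Khintchine's inequality [19], their mean is $\mathbb E|T_h|/S\ge(2S)^{-1/2}\ge2\gamma/H$. So $\langle\xi_i,\operatorname{sgn}(T)\rangle\ge\gamma$ except with probability $k^{-2}$.

Take a union bound over the $k$ observations. With probability tending to one, the angle $\theta(\widehat Z_i)$ of each of them lies in the set $A^{\operatorname{sgn}(T)}$ of its own block. The union $A\in\mathcal A$ of these at most $v$ sets has $\widehat\Phi(A)\ge1$ and $\Phi(A)=0$. ∎

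## Appendix E. Proofs of the example and the applications

*Proof of (7).* Let $\varepsilon<1$ and $D=\{z:\langle a,e^z\rangle\le0\}$. Then $\theta(e^z)\in A_\pm(\varepsilon)$ if and only if $z\mp\varepsilon s\in D$. Since $\|e^z\|\le\sum_je^{z_j}$,

$$\Phi\big(A_+(\varepsilon)\setminus A_-(\varepsilon)\big)\le\int_D\big[g(z+\varepsilon s)-g(z-\varepsilon s)\big]\,dz\le2\varepsilon\sum_j\|\partial_jg\|_{L^1}.$$

For $\varepsilon\ge1$, use $\Phi(\mathbb S)\le d$. ∎

*Proof of Proposition 4.1.* In Appendices B and C, replace $Z_i$, $\widehat Z_i$ and $\widetilde Z_i$ by $(Z_i,Y_i)$, $(\widehat Z_i,Y_i)$ and $(\widetilde Z_i,Y_i)$. The event $\mathcal E$ does not involve the labels, and (10) compares two points with the same label. All other steps, and (6), use only (1), (2), the independence of the observations, and Lemmas A.1 and A.3. These hold on the product space. ∎

*Proof of Theorem 4.2.* Add to the labels independent uniform variables $T_i$ on $(0,1)$, and replace $\Phi$ by its product with the uniform law. Consider the sets $A_f=\{(\theta,y,t):t<f(\theta,y)\}$, with hulls $\{t<f\pm L\varepsilon\}$ for $\varepsilon<1$.

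Each class of hulls is a translate of the class of subgraphs, so it has VC dimension at most $v$. A valid modulus is $\omega(\varepsilon)=2L\Phi(1)\varepsilon$, and $\beta\le4b$ by (6). Let $\psi$ be the claimed bound without its last term $1/k$. By Proposition 4.1,

$$\mathbb P\Big[\sup_f|\widehat\Phi(A_f)-\Phi(f)|>\psi\Big]\le\delta .$$

Now suppose the data are such that $|\widehat\Phi(f)-\Phi(f)|>\psi+1/k$ for some $f$, and take the first such $f$ in an enumeration of $\mathcal F$. Given the data, $k\widehat\Phi(A_f)$ is a sum of independent Bernoulli variables with mean $k\widehat\Phi(f)$. Such a sum has a median within distance one of its mean [13]. So $|\widehat\Phi(A_f)-\Phi(f)|>\psi$ with conditional probability at least $1/2$. Such data therefore have probability at most $2\delta$. ∎
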